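\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\bone}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PL}{\textup{\textsc{Pack-Lin}}}
\newcommand{\PS}{\textup{\textsc{Pack-Sub}}}
\newcommand{\CL}{\textup{\textsc{Cover-Lin}}}

\title{A Short Proof of the Approximation Schemes for\\ Binary Quadratic Programs with Low cp-Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbassioni and Nguyen studied binary programs with a fixed number of quadratic constraints whose matrices have fixed completely positive rank. For packing constraints, they obtained a PTAS when the objective is linear, and ratios $1/4-\epsilon$ and $1-1/e-\epsilon$ when it is nonnegative submodular and monotone submodular, respectively. For one covering constraint they obtained a QPTAS. Their proofs use three different methods, each resting on an approximate factorization computed by quantifier elimination.

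We derive these results from a single elementary reduction to the multi-dimensional knapsack problem. First, Carath\'eodory's theorem shows how to write the constraints, exactly and over the rationals, as monotone functions of a fixed number of nonnegative linear forms. Second, an explicit list of polynomially many budgets for these forms always contains a nearly optimal one. For covering, the reduction gives a PTAS for any fixed number of constraints.
\end{abstract}

\section{Introduction}

Quadratic capacity constraints appear when the demands of items add up as vectors and the capacity bounds the length of their sum. The allocation of power in alternating current systems is a two-dimensional example \cite{YC13}. With nonnegative demands in dimension $r$, the constraint reads $x^TQx\le C^2$, where $Q=UU^T$ and $U\in\RR_+^{n\times r}$. The least $r$ for which a matrix $Q$ has such a factorization is its \emph{completely positive rank}, or \emph{cp-rank}.

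Elbassioni and Nguyen \cite{EN14} showed that a fixed number of packing constraints of fixed cp-rank can be handled essentially as well as a fixed number of linear ones. There are two obstacles. The factor $U$ is not part of the input, and it may be irrational. Moreover, even when $U$ is known, the load $U^Tx$ must lie in a curved region, with no violation allowed. In this paper we remove each obstacle by one short lemma.

\subsection{Our Contribution.}

We prove the three approximation theorems of \cite{EN14}, numbered 3.1--3.3 both there and here. The simplifications are the following.
\begin{itemize}
\item We never compute $U$. Linear programming finds an \emph{exact} factorization $Q=A^TMA$ with $A$ and $M$ rational and nonnegative (Lemma~\ref{lem:factor}). This takes the place of quantifier elimination, the perturbation bounds, and the repair of the factorization error \cite[Sections 2 and 3.4]{EN14}.
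\item We never approximate the curved region. We round the load vector one coordinate at a time, deleting at most one item per coordinate (Lemma~\ref{lem:budget}). This takes the place of the convex relaxation, the inscribed polytopes, and the grouping of small vectors \cite[Sections 3.1 and 3.2]{EN14}.
\item The same lemma, applied to a complement, handles covering. This takes the place of the angular classes and the greedy analysis \cite[Section 3.3]{EN14}, and it yields a PTAS for any fixed number of constraints.
\end{itemize}
For linear objectives, the proof needs only textbook linear algebra and linear programming. For submodular objectives, we call the algorithm of Kulik, Shachnai and Tamir \cite{KST13} for \emph{linear} constraints, as \cite{EN14} does. That problem is the case of cp-rank one. The exponents of our polynomial running times are not optimized, and for packing they are larger than those of \cite{EN14}.

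\subsection{Previous Work.}

Frieze and Clarke \cite{FC84} gave an LP-based PTAS for a fixed number of linear constraints. Chau, Elbassioni and Khonji \cite{CEK14} treated one constraint of cp-rank two by a geometric reduction to multi-dimensional knapsack, which was generalized in \cite{EN14}. The plan of reducing to knapsack is theirs. The journal version \cite{EN17} keeps both the convex programming method and the geometric method. The covering problem was studied further in \cite{EKN19}, with a QPTAS for binary variables. Nguyen and Elbassioni \cite{NE21} later gave approximation schemes for more general binary programs with low-rank functions. We have not had access to the text of that paper, and we claim no priority for the covering PTAS. Without a bound on the rank, packing under a convex quadratic constraint is APX-hard \cite{KPRS19}.

Both of our lemmas build on known ideas. The polytope in Lemma~\ref{lem:factor} is the outer polytope in the nested-polytope view of nonnegative factorization; see \cite{GG12}. Restricting a nested polytope to canonical candidates, at the cost of a factor of the dimension, is a device from polytope approximation \cite{MS95,C93}. Factorizations of the form $A^TMA$ are studied in \cite{KS21}. In Lemma~\ref{lem:budget}, the idea of guessing the heaviest items of each row and deleting a cheap one to create slack is that of Bienstock \cite{B08} and Pritchard \cite[Section 4]{P10}, who used it to construct LP relaxations of knapsack problems. The averaging inequality for submodular functions is standard, and is also used in \cite{KST13,EN14}.

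\section{Exact Rational Factorizations}

We write $[n]=\{1,\ldots,n\}$. Inequalities between vectors or matrices are entrywise.

\begin{lemma}\label{lem:factor}
Fix $r\ge1$. Given a rational $n\times n$ matrix $Q$ of cp-rank at most $r$, one can compute in polynomial time nonnegative rational matrices $A$ and $M$ such that $Q=A^TMA$ and $A$ has at most $r^2$ rows.
\end{lemma}

\begin{proof}
The case $Q=0$ is trivial. Otherwise, for the analysis only, write $Q=UU^T$ with $U\in\RR_+^{n\times r}$. Since $x^TQx=\|U^Tx\|_2^2$, we have $\ker Q=\ker U^T$. Hence $Q$ and $U$ have the same column space $L$, of dimension $s\le r$. Consider the polytope
\[
P=\Big\{z\in L:\ \sum_{j}z_j=1,\ z\ge0\Big\}.
\]
It is defined by $n$ inequalities in an affine space of dimension $s-1$, so each vertex is determined by $s-1$ of the equations $z_j=0$. Thus $P$ has at most $n^{r-1}$ vertices. They are rational, and Gaussian elimination lists them in polynomial time from $Q$ alone.

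Each nonzero column of $U$ is a positive multiple of a point of $P$. By Carath\'eodory's theorem, it is a nonnegative combination of at most $s$ vertices. Take the at most $r^2$ vertices used in this way as the rows of $A$. Then $U=A^TH$ for some $H\ge0$, so the system
\begin{equation}\label{eq:lp}
A^TMA=Q,\qquad M\ge0
\end{equation}
has the real solution $M=HH^T$. This system is linear in $M$ with rational coefficients, so linear programming finds a rational solution. The algorithm tries all $n^{O(r^3)}$ sets of at most $r^2$ vertices as the rows of $A$, until \eqref{eq:lp} is feasible.
\end{proof}

Unlike \cite[Theorem 2.1]{EN14}, Lemma~\ref{lem:factor} does not determine the cp-rank. The approximation theorems do not need it to.

\section{Approximation Algorithms for Packing and Covering}

The input consists of rational $n\times n$ matrices $Q_1,\ldots,Q_m$ of cp-rank at most $r$, rational numbers $C_1^2,\ldots,C_m^2$, and a nonnegative objective $f$. No factorization is supplied. The packing and covering problems are, respectively,
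\begin{align*}
&\max\{f(x):\ x\in\{0,1\}^n,\ x^TQ_ix\le C_i^2\text{ for all }i\in[m]\},\\
&\min\{f(x):\ x\in\{0,1\}^n,\ x^TQ_ix\ge C_i^2\text{ for all }i\in[m]\}.
\end{align*}
We identify a set $S\subseteq[n]$ with its characteristic vector $\bone_S$, and put $a(S)=\sum_{j\in S}a_j$ for a vector $a$. Following \cite{EN14}, we call the problems \PL\ and \CL\ when $f(S)=u(S)$ with $u\in\QQ_+^n$. The packing problem is called \PS\ when $f$ is given by a value oracle and is submodular, meaning that $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T$. The optimal value is denoted by $\OPT$, and $\epsilon\in(0,1)$ is a fixed accuracy.

\begin{theorem}\label{thm:lin}
For fixed $m$ and $r$, there is a PTAS for \PL.
\end{theorem}

\begin{theorem}\label{thm:sub}
For fixed $m$, $r$ and $\epsilon$, \PS\ can be approximated in polynomial time within $(1-\epsilon)(\frac14-\epsilon)$, and within $(1-\epsilon)(1-\frac1e-\epsilon)$ if $f$ is monotone.
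\end{theorem}

\begin{theorem}\label{thm:cov}
For fixed $m$ and $r$, there is a PTAS for \CL.
\end{theorem}

Our reductions are deterministic. As in \cite{EN14}, the algorithm of Theorem~\ref{thm:sub} inherits the randomization of its knapsack subroutine. Here is what we use about linear constraints.

\begin{fact}\label{fact:knap}
Fix $d\ge1$ and $\epsilon$, and let $A\in\QQ_+^{d\times n}$ and $b\in\QQ_+^d$ be given.
\begin{enumerate}
\item[(a)] \textup{\cite{FC84}} For $u\in\QQ_+^n$, the problems $\max\{u(S):A\bone_S\le b\}$ and $\min\{u(S):A\bone_S\ge b\}$ have polynomial-time algorithms with ratios $1-\epsilon$ and $1+\epsilon$, respectively.
\item[(b)] \textup{\cite{KST13}} For nonnegative submodular $f$, the problem $\max\{f(S):A\bone_S\le b\}$ has a randomized polynomial-time algorithm with expected ratio $\frac14-\epsilon$, and $1-\frac1e-\epsilon$ if $f$ is monotone.
\end{enumerate}
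\end{fact}

\begin{proof}[Proof of (a), for completeness]
Let $h=\lceil d/\epsilon\rceil$. For a set $G$ of $h$ items, put $N_G=G\cup\{j:u_j\le\min_{g\in G}u_g\}$. If $G$ consists of the $h$ items of largest $u$-value in an optimal set $S^*$, then
\begin{equation}\label{eq:guess}
G\subseteq S^*\subseteq N_G\qquad\text{and}\qquad u_j\le\OPT/h\quad\text{for all }j\in N_G\setminus G.
\end{equation}
Try all sets of fewer than $h$ items directly. Then, for each $G$ of size $h$, consider the LP relaxation with $x=1$ on $G$ and $x=0$ outside $N_G$. If it is feasible, take an optimal vertex, which has at most $d$ fractional coordinates. Round them down for packing and up for covering. This preserves feasibility because $A\ge0$. For the set $G$ in \eqref{eq:guess}, the relaxation contains $S^*$, and rounding changes the value by at most $d\cdot\OPT/h\le\epsilon\,\OPT$. Return the best solution found.
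\end{proof}

From now on, $A$ is the matrix obtained by applying Lemma~\ref{lem:factor} to each $Q_i$ and stacking the resulting matrices $A_i$. It has $d\le mr^2$ rows. After padding the middle factors with zeros, we have $Q_i=A^TM_iA$ with $M_i\ge0$. Put $\phi_i(b)=b^TM_ib$. All we need to know about the constraints is that
\begin{equation}\label{eq:mono}
x^TQ_ix=\phi_i(Ax),\qquad\text{and}\qquad 0\le b\le b'\ \Longrightarrow\ \phi_i(b)\le\phi_i(b').
\end{equation}

\subsection{A Polynomial List of Budgets}

For a row $a$ of $A$ and an integer $k\ge1$, define
\[
\cB_k(a)=\big\{\,a(T)+t\,a_j:\ T\subseteq[n],\ |T|\le k,\ j\in[n],\ t\in\{0,\ldots,n\}\,\big\}.
\]
Let $\cB_k\subseteq\QQ_+^d$ be the Cartesian product of these sets over the rows of $A$. It has at most $(n+1)^{d(k+2)}$ elements, and can be listed in polynomial time for fixed $d$ and $k$.

\begin{lemma}\label{lem:budget}
Let $f$ be nonnegative and submodular. For every $S\subseteq[n]$ there are $S'\subseteq S$ and $b\in\cB_k$ such that
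\[
A\bone_{S'}\le b\le A\bone_S,\qquad |S\setminus S'|\le d,\qquad f(S')\ge(1-1/k)^d f(S).
\]
\end{lemma}

\begin{proof}
Suppose first that $A$ has a single row $a$. If $|S|\le k$, take $S'=S$ and $b=a(S)$. Otherwise, let $T=\{e_1,\ldots,e_k\}$ consist of the $k$ items of $S$ with the largest weights $a_j$, and let $w$ be the least weight in $T$. Since $a(T)\le a(S)\le a(T)+nw$, some number $b=a(T)+tw\in\cB_k(a)$ satisfies $a(S)-w\le b\le a(S)$. Hence
\[
a(S\setminus\{e\})\le b\le a(S)\qquad\text{for every }e\in T.
\]
It remains to choose $e$. With $T_l=\{e_1,\ldots,e_l\}$ and $T_0=\varnothing$, submodularity gives
\begin{align*}
\sum_{l=1}^k\big(f(S)-f(S\setminus\{e_l\})\big)
&\le\sum_{l=1}^k\big(f(S\setminus T_{l-1})-f(S\setminus T_l)\big)\\
&=f(S)-f(S\setminus T)\ \le\ f(S).
\end{align*}
So some $e\in T$ has $f(S\setminus\{e\})\ge(1-1/k)f(S)$, and we take $S'=S\setminus\{e\}$.

For $d$ rows, apply this step to each row in turn, starting each time from the set left by the previous step. The sets only shrink and $A\ge0$, so the budget chosen for a row $a$ lies between $a(S')$ and $a(S)$, where $S'$ is the final set.
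\end{proof}

\subsection{Linear and Submodular Objective Functions}

Algorithm~\ref{alg:pack} solves one knapsack problem for each listed budget that respects the capacities.

\begin{algorithm}[!htb]
\caption{\textsc{Pack-by-Budgets}}\label{alg:pack}
\begin{algorithmic}[1]
\Require A packing instance; accuracy $\epsilon$; an $\alpha$-approximation algorithm for maximizing $f$ under a fixed number of knapsack constraints
\Ensure A $(1-\epsilon)\alpha$-approximate solution
\State Compute $A,M_1,\ldots,M_m$ by Lemma~\ref{lem:factor}, and set $k\leftarrow\lceil d/\epsilon\rceil$
\For{each $b\in\cB_k$ with $\phi_i(b)\le C_i^2$ for all $i\in[m]$}
\State Find an $\alpha$-approximate solution of $\max\{f(S):A\bone_S\le b\}$
\EndFor
\State \Return the best solution found
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:lin} and~\ref{thm:sub}]
The algorithm runs in polynomial time because $d$ and $k$ are bounded by constants. Every set $S$ that it finds is feasible, since \eqref{eq:mono} gives $\bone_S^TQ_i\bone_S=\phi_i(A\bone_S)\le\phi_i(b)\le C_i^2$.

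In both theorems $f$ is nonnegative and submodular. Apply Lemma~\ref{lem:budget} to an optimal set $S^*$, obtaining $S'$ and $b$. The algorithm tries this $b$, because $\phi_i(b)\le\phi_i(A\bone_{S^*})\le C_i^2$. The set $S'$ is feasible for the corresponding knapsack problem, and
\[
f(S')\ge(1-1/k)^d\,\OPT\ge(1-d/k)\,\OPT\ge(1-\epsilon)\,\OPT.
\]
So the output has (expected) value at least $(1-\epsilon)\alpha\,\OPT$. Fact~\ref{fact:knap}(a) now gives Theorem~\ref{thm:lin}, and Fact~\ref{fact:knap}(b) gives Theorem~\ref{thm:sub}.
\end{proof}

\begin{remark}
As in \cite{EN14}, one may add a nonnegative linear term to each quadratic constraint, and impose a fixed number of further knapsack constraints. It suffices to append their coefficient vectors to $A$ as rows. Each constraint then still bounds a nondecreasing function of $Ax$, so the proof is unchanged.
\end{remark}

\subsection{Minimization Problem and Complementation}

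For covering, the load has to be rounded up by adding a few cheap items. This is the same as deleting a few items from the set of cheap items that the optimum does not use.

\begin{proof}[Proof of Theorem~\ref{thm:cov}]
Let $h=\lceil d/\epsilon\rceil$, and try all sets of fewer than $h$ items directly. Then, for each set $G$ of $h$ items and each $c\in\cB_1$, put
\[
b=A\bone_{N_G}-c,
\]
with $N_G$ as in the proof of Fact~\ref{fact:knap}(a). If $b\ge0$ and $\phi_i(b)\ge C_i^2$ for all $i$, compute a $(1+\epsilon)$-approximate solution of $\min\{u(S):A\bone_S\ge b\}$. This problem is feasible, since $N_G$ is a solution. Return the cheapest solution found. The running time is polynomial, and by \eqref{eq:mono} every solution found satisfies the quadratic constraints.

Let $S^*$ be optimal. We may assume $|S^*|\ge h$. Take $G$ as in \eqref{eq:guess}, and let $R=N_G\setminus S^*$. Lemma~\ref{lem:budget}, with $k=1$ and $f=0$, gives $R'\subseteq R$ and $c\in\cB_1$ such that $|R\setminus R'|\le d$ and $A\bone_{R'}\le c\le A\bone_R$. Subtracting from $A\bone_{N_G}$, we get
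\[
A\bone_{S^*}\le b\le A\bone_{S'},\qquad\text{where }S'=S^*\cup(R\setminus R').
\]
By the first inequality and \eqref{eq:mono}, the algorithm tries this $b$. By the second, $S'$ is feasible for the corresponding knapsack problem. Finally, \eqref{eq:guess} gives $u(S')\le(1+d/h)\,\OPT\le(1+\epsilon)\,\OPT$. The output therefore costs at most $(1+\epsilon)^2\,\OPT$.
\end{proof}

\section{Conclusion}

Complete positivity enters the proofs only through \eqref{eq:mono}, and convexity of the constraints is never used. The three theorems therefore hold for any constraints given by polynomial-time computable nondecreasing functions of a fixed number of given nonnegative rational linear forms. Also, any better ratio for submodular maximization under a fixed number of knapsack constraints carries over to \PS, with a loss of a factor $1-\epsilon$.

\end{document}
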